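\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\dbar}{\overline\partial}
\newcommand{\inj}{{\rm inj}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A curvature-free estimate of the Bergman kernel]{A curvature-free estimate of the Bergman kernel on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Bergman kernel form of a positive line bundle over a compact Riemann surface from below in terms of the injectivity radius alone. This removes the upper curvature bound from the explicit partial $C^0$-estimates of Xu Wang. For bundles of degree at least two our estimate covers every value of the injectivity radius, and it is optimal up to an absolute factor.
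\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected Riemann surface and $(L,e^{-\phi})$ is a positive line bundle on $X$. The \emph{Bergman kernel form} and the \emph{Bergman kernel function} are
$$
{\rm K}_{\phi}(x):=\sup_{u\in H^0(X,K_X+L)}\frac{u(x)\wedge\overline{u(x)}\,e^{-\phi(x)}}{\int_X u\wedge\bar u\,e^{-\phi}},\qquad
{\rm B}_{\phi}(x):=\sup_{u\in H^0(X,L)}\frac{|u(x)|^2e^{-\phi(x)}}{\int_X|u|^2e^{-\phi}\,{\rm MA}_\phi},
$$
where ${\rm MA}_\phi:=i\partial\dbar\phi$. We identify a K\"ahler form $\omega$ with the conformal metric whose area form is $\omega$. Its injectivity radius is denoted by $\inj_X$, and the length of its shortest closed geodesic by $L_0$. In this introduction $\omega={\rm MA}_\phi$.

By Tian's theorem \cite{Ti}, both ${\rm K}_{m\phi}/{\rm MA}_{m\phi}$ and ${\rm B}_{m\phi}$ tend to $1/(2\pi)$ as $m\to\infty$. Uniform lower bounds for a fixed $m$ are called partial $C^0$-estimates (see \cite{DS}). Wang \cite{W} found two explicit ones:
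\begin{align}
{\rm Ric}\,\omega\le\omega,\quad L_0\ge2\pi\quad&\Longrightarrow\quad{\rm K}_\phi/{\rm MA}_\phi\ge\tfrac1{8\pi},\label{eq:WA}\\
-\omega/2\le{\rm Ric}\,\omega\le\omega/2,\quad L_0\ge2\pi\sqrt2\quad&\Longrightarrow\quad{\rm B}_\phi\ge\tfrac1{16\pi}.\label{eq:WB}
\end{align}
Under the assumptions of \eqref{eq:WA}, He--Testorf--Wang \cite{HTW} obtained the sharp constant $1/(4\pi)$. Testorf \cite{Te} then proved ${\rm K}_{m\phi}\ge(2m-1)\,\omega/(4\pi)$, together with local and higher dimensional versions. All these results need an upper bound for the curvature, which enters through a comparison theorem.

Klingenberg's estimate \cite{Kl} shows that the assumptions of \eqref{eq:WA} and \eqref{eq:WB} imply $\inj_X\ge\pi$ and $\inj_X\ge\pi\sqrt2$ respectively. We prove that these consequences can replace the upper curvature bound.

\medskip\noindent
\textbf{Theorem A.} \emph{If $\inj_X\ge\pi$, then ${\rm K}_\phi/{\rm MA}_\phi\ge\frac1{7\pi}$.}

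\medskip\noindent
\textbf{Theorem B.} \emph{If $\inj_X\ge\pi\sqrt2$ and ${\rm Ric}\,\omega\ge-\omega/2$, then ${\rm B}_\phi\ge\frac1{15\pi}$.}

\medskip

These theorems contain \eqref{eq:WA} and \eqref{eq:WB}. The threshold $\pi$ can be removed as well.

\medskip\noindent
\textbf{Theorem C.} \emph{Let $0<r\le\pi$. If $\inj_X\ge r$ and $\deg L\ge2$, then
$$
{\rm K}_\phi/{\rm MA}_\phi\ \ge\ \frac{1}{6r}\,e^{-\pi^2/r^2}.
$$
For every such $r$ there is an example on $\mathbb P^1$ that satisfies these assumptions and has ${\rm K}_\phi/{\rm MA}_\phi<\frac2r\,e^{-\pi^2/r^2}$ at some point.}

\medskip\noindent
\textbf{Remark.} \emph{Applied to $m\phi$, Theorem A says that every positive line bundle over $X$ satisfies
$$
{\rm K}_{m\phi}/{\rm MA}_{m\phi}\ge\frac1{7\pi}\qquad\text{for all integers } m\ge\pi^2/\inj_X^2 .
$$
Some dependence on the injectivity radius is unavoidable even for hyperbolic metrics, see Lu \cite{Lu}. The degree assumption in Theorem C is needed because $x$ is a base point of $K_X+\mathcal O(x)$. Theorem B needs some lower curvature bound. Indeed, a surface of genus $g$ and curvature $-2$ has area $2\pi(g-1)$ and can have arbitrarily large injectivity radius, while a general line bundle of degree $g-1$ has no sections.}

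\medskip\noindent
\textbf{Remark.} \emph{The round sphere shows that the best constant in Theorem A lies between $1/(7\pi)$ and $1/(4\pi)$. We have not been able to decide whether it is $1/(4\pi)$, so \cite{HTW} gives the better constant when ${\rm Ric}\,\omega\le\omega$. Testorf's inequalities cannot hold for all $m$ without that curvature bound, since ${\rm K}_{m\phi}=\frac1{2\pi}(m\omega-\frac12{\rm Ric}\,\omega)+O(1/m)$. Our argument is restricted to complex dimension one.}

\medskip

The proof has three steps. In Section 2 we replace the comparison theorem by the index inequality, integrated over the unit tangent bundle in the manner of Hopf \cite{Ho} and Green \cite{Gr}. A singular test function turns this integral inequality into a pointwise bound for the conformal radius of a disc. In Section 3 we pass to domains of any topology, using the level set method of B\l ocki--Zwonek \cite{BZ} as in \cite[Section 4]{W}. In Section 4 we deduce the Bergman kernel estimates by the Berndtsson--Lempert method \cite{BL}, using a whole family of singular weights as in \cite{HTW}. Section 5 contains the example for Theorem C.

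\section{The index inequality}

In Sections 2 and 3, $\omega$ is an arbitrary K\"ahler form on $X$, and $|\Omega|:=\int_\Omega\omega$. By a \emph{domain} we mean a connected open set with non-empty smooth boundary. The \emph{conformal radius} $R(\Omega,x)$ of a domain $\Omega\ni x$ is defined through its positive Green function $G$ with pole $x$:
$$
G=\log\frac{R(\Omega,x)}{{\rm dist}(x,\cdot)}+o(1)\quad\text{at }x .
$$
It increases with $\Omega$. In the flat plane $\pi R^2\le|\Omega|$ (see \cite{PS}), while $\pi R^2=2|\Omega|$ at the centre of a hemisphere. We need the following substitute.

\begin{proposition}\label{pr:disc}
Let $D\subset X$ be a smooth closed disc. Suppose that the geodesic segments contained in $D$ have length at most some number less than $\inj_X$. Then $\pi R(D,x)^2\le\frac{32}{15}|D|$ for every interior point $x$.
\end{proposition}

\subsection{A weight on the hemisphere}

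For $t>0$ put
$$
y:=\tanh t,\qquad h:=y/t\in(0,1),\qquad \varepsilon:=h/(4\pi)<0.08 .
$$
A prime on a function of $t$ denotes $d/dt$, so $y'=1-y^2$. We write $\av{\cdot}$ for the mean over an angle $\alpha\in\mathbb R/2\pi\mathbb Z$. We shall use
\begin{equation}\label{eq:elem}
0\le-h'/h\le yh\le2/3 .
\end{equation}
The first two inequalities follow from $-h'/h=(h-y')/y$ and $hy'\le y'\le h$. The last one follows from $t\ge y+y^3/3+y^5/5\ge3y^2/2$.

The unit hemisphere has the metric $\sech^2t\,(dt^2+d\theta^2)$. On functions independent of $\theta$, the generator of its geodesic flow is proportional to
$$
\mathcal D:=\cos\alpha\,\partial_t+y\sin\alpha\,\partial_\alpha ,
$$
which annihilates Clairaut's integral $\sech t\,\sin\alpha$. Our weight is a truncated function of this integral. For $0<p\le1$ and $q:=1-p^2$ put
$$
H(p):=\frac12\int_0^1\frac{v\,dv}{1-vq}=\sum_{k\ge0}\frac{q^k}{2k+4}=\frac{\log(1/p^2)-q}{2q^2},\qquad\beta(p):=-p\,\frac{dH}{dp}.
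$$

\begin{lemma}\label{le:H}
We have $H\ge\max\{\frac14,\log\frac1p-\frac12\}$, $0\le\beta\le1$ and $\beta^2\le\frac34H$. Moreover, $w_0:=H(\sech t\,|\sin\alpha|)$ satisfies
\begin{equation}\label{eq:V0}
\av{w_0\cos^2\alpha}=\frac t{2y},\qquad\av{w_0\sin^2\alpha}=\frac{t-y}{2y^3}\ge\frac16 .
\end{equation}
\end{lemma}

\begin{proof}
The lower bounds for $H$ can be read off from the definition. Differentiating the series gives
$$
\beta=\sum_{k\ge0}\frac{2q^k}{(k+2)(k+3)}\in[0,1].
$$
Grouping the terms of index $2k-1$ and $2k$, we get $H\ge\frac14+\sum_{k\ge1}\frac{2q^{2k}}{4k+3}$. Hence, by Cauchy--Schwarz,
$$
\frac{\beta^2}H\le\frac49+\sum_{k\ge1}\frac{8k+6}{(k+2)^2(k+3)^2}=\frac89-\sum_{k\ge1}\frac{14}{(k+2)^2(k+3)^2}<\frac34 .
$$
The first three terms of the last sum suffice for the final inequality.

For \eqref{eq:V0}, write $1-vq=A^2\cos^2\alpha+B^2\sin^2\alpha$ with $A=\sqrt{1-v}$ and $B=\sqrt{1-vy^2}$. The means of $\cos^2\alpha/(1-vq)$ and $\sin^2\alpha/(1-vq)$ are $1/(A(A+B))$ and $1/(B(A+B))$. Since $v/(A+B)=(B-A)/y'$, the two means in \eqref{eq:V0} equal
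$$
\frac1{2y'}\int_0^1\Big(\frac BA-1\Big)dv\qquad\text{and}\qquad\frac1{2y'}\int_0^1\Big(1-\frac AB\Big)dv .
$$
Taking $A$ as the variable, with $B^2=y'+y^2A^2$, we find $\int_0^1\frac BA\,dv=1+y't/y$ and $\int_0^1\frac AB\,dv=(1-y't/y)/y^2$. This gives \eqref{eq:V0}.
\end{proof}

Now define the locally Lipschitz weight
$$
w:=H\big(\sech t\cdot\max\{|\sin\alpha|,\varepsilon\}\big),\qquad V:=\av{w\cos^2\alpha},\qquad S:=\av{w\sin^2\alpha}.
$$
Let $\Sigma:=\{|\sin\alpha|<\varepsilon\}$ and $s:=(H(\varepsilon\sech t))'$. Then
\begin{equation}\label{eq:Dw}
\mathcal Dw=s\cos\alpha,\ \ w_\alpha=0\ \text{ on }\Sigma;\qquad\mathcal Dw=0,\ \ w_\alpha=-\beta\cot\alpha\ \text{ off }\overline\Sigma .
\end{equation}
Since $s=\beta\cdot(y-h'/h)$, \eqref{eq:elem} gives $0\le s\le y+yh$. The following four functions of $t$ will be the coefficients in the index inequality:
\begin{align*}
E&:=y^2\av{\frac{(\mathcal Dw)^2}{4w}},& Y&:=y^2S'+yV+y(3-4y^2)S,\\
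Q_1&:=y^2\left(3S-\av{\frac{w_\alpha^2\sin^2\alpha}{4w}}\right),& Q_2&:=y^2\left(3V-\av{\frac{w_\alpha^2\cos^2\alpha}{4w}}\right).
\end{align*}

\begin{lemma}\label{le:coef}
We have $\ 2E\le0.038\,y^2h^2$, $\ |Y-y|\le0.052\,yh$, $\ Q_1\ge\frac25y^2$ and $Q_2\ge0$.
\end{lemma}

\begin{proof}
We compute means by the formula $\av{g(|\sin\alpha|)}=\frac2\pi\int_0^1g(v)(1-v^2)^{-1/2}dv$.

On $\Sigma$ we have $w\ge t+\log(2\pi)-\frac12\ge t+\frac43$. By \eqref{eq:elem},
$$
s^2\le(y+yh)^2\le\big(y+\tfrac34yh\big)\big(y+\tfrac43yh\big)\le\tfrac32\,h\,\big(t+\tfrac43\big).
$$
As $\av{1_\Sigma\cos^2\alpha}\le2\varepsilon/\pi$, we obtain $2E\le3y^2h^2/(8\pi^2)\le0.038\,y^2h^2$.

The difference $\delta:=w_0-w$ vanishes off $\Sigma$. On $\Sigma$ it satisfies $0\le\delta\le\log(\varepsilon/|\sin\alpha|)$ and $|\partial_t\delta|=|y\beta-s|\le2$. Therefore
\begin{equation}\label{eq:delta}
\av{\delta\cos^2\alpha}\le\frac{2\varepsilon}\pi,\qquad\av{\delta\sin^2\alpha}\le\frac{\varepsilon^3}{10},\qquad\left|\av{\delta\sin^2\alpha}'\right|\le\frac{\varepsilon^3}2 .
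\end{equation}
If $V$ and $S$ are replaced by the means in \eqref{eq:V0}, the expression defining $Y$ becomes exactly $y$. Hence $|Y-y|\le y(2\varepsilon/\pi+\varepsilon^3)\le0.052\,yh$.

Finally, $w_\alpha^2/(4w)\le\frac3{16}\cot^2\alpha$ by Lemma \ref{le:H}. With \eqref{eq:V0} and \eqref{eq:delta} this gives
$$
\frac{Q_1}{y^2}\ge\frac12-\frac{3\varepsilon^3}{10}-\frac3{32}\ge\frac25
$$
and
$$
\frac{Q_2}{y^2}\ge\frac3{2h}-\frac{6\varepsilon}\pi-\frac3{8\pi}\int_\varepsilon^1\frac{1-v^2}{v^2}\,dv=\frac{3(2-\varepsilon)}{8\pi}-\frac{6\varepsilon}\pi>0 .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{pr:disc}}

Map $D$ conformally onto the closed unit disc, with $x\mapsto0$, and write the coordinate as $e^{-t-i\theta}$. The metric becomes
$$
F^2\sech^2t\,(dt^2+d\theta^2),\qquad t\ge0,
$$
where $F$ is smooth and positive on $D$. Thus
\begin{equation}\label{eq:RF}
R(D,x)=2F(x),\qquad|D|=\iint y'F^2 .
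\end{equation}
Here and below $\iint$ is taken with respect to $dt\,d\theta$. The Gauss curvature $\kappa$ satisfies $\kappa F^2\sech^2t=y'-\Delta\log F$, where $\Delta=\partial_t^2+\partial_\theta^2$. Describe a unit tangent vector by its angle $\alpha$ with $\partial_t$. The generator of the geodesic flow is then $(F\sech t)^{-1}\mathcal T$, where
$$
\mathcal T:=\mathcal D+\sin\alpha\,\partial_\theta+F^{-1}(F_\theta\cos\alpha-F_t\sin\alpha)\,\partial_\alpha .
$$

Let $\chi$ be a Lipschitz function on the unit tangent bundle of $D$ that vanishes over $\partial D$. Every geodesic in $D$ reaches $\partial D$ in both directions and has no conjugate points in between. So $\int(\dot\chi^2-\kappa\chi^2)\ge0$ along each geodesic chord. Integrating over all chords with Santal\'o's formula (see \cite{Cr}), we get
\begin{equation}\label{eq:index}
\iint\av{(\mathcal T\chi)^2-(y'-\Delta\log F)\chi^2}\ge0 .
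\end{equation}
We choose $\chi=Ff$ with $f:=y\sqrt w$. Then
$$
\mathcal T\chi=F\,\mathcal Df+F_tf_1+F_\theta f_2,\qquad f_1:=f\cos\alpha-f_\alpha\sin\alpha,\quad f_2:=f\sin\alpha+f_\alpha\cos\alpha .
$$

This $\chi$ is unbounded near $x$, so we must justify \eqref{eq:index}. As $t\to\infty$, the functions $y'$, $F_t$, $F_\theta$ and $\Delta\log F$ are $O(e^{-t})$, while $w,w_\alpha=O(t)$ and $E=O(t^{-2})$. So both terms in \eqref{eq:index} are integrable. Let $\vartheta_T(t)$ be the cut-off that falls from $1$ to $0$ on $[T,T^2]$, linearly in $\log t$. Then $\iint(\vartheta_T')^2\av{\chi^2}=O(1/\log T)$. Applying \eqref{eq:index} to $\vartheta_T\chi$ and letting $T\to\infty$ proves it for $\chi$.

The same decay, together with $y(0)=0$, allows us to integrate by parts:
$$
\iint\av{f^2}F^2\Delta\log F=-\iint\Big(2\av{f^2}(F_t^2+F_\theta^2)+\av{f^2}'FF_t\Big).
$$
The functions $\mathcal Df$ and $f_1$ are even in $\alpha$, and $f_2$ is odd. Hence no term linear in $F_\theta$ survives the averaging. For the other terms we use $w_\alpha\,\mathcal Dw=0$, which follows from \eqref{eq:Dw}, and
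$$
\av{f^2}=y^2(S+V),\qquad\av{w_\alpha\sin\alpha\cos\alpha}=S-V,\qquad\av{\cos\alpha\,\mathcal Dw}=V'+y(S-V).
$$
The coefficients of $F^2$, $FF_t$, $F_t^2$ and $F_\theta^2$ in \eqref{eq:index} are then
\begin{align*}
\av{(\mathcal Df)^2}-y'\av{f^2}&=E+(y')^2V+yy'V'-2y^2y'V=E+(yy'V)',\\
2\av{f_1\mathcal Df}-\av{f^2}'&=yy'(V-3S)+y^3(S-V)-y^2S'=2yy'V-Y,\\
\av{f_1^2}-2\av{f^2}&=-Q_1,\\
\av{f_2^2}-2\av{f^2}&=-Q_2 .
\end{align*}
The integral of $\partial_t(yy'VF^2)$ vanishes and $Q_2\ge0$. We arrive at
\begin{equation}\label{eq:main}
\iint\big(YFF_t+Q_1F_t^2\big)\le\iint EF^2 .
\end{equation}

Put $Z:=y+0.052\,yh$, so that $Z(0)=0$ and $Z(\infty)=1$. We have
$$
ZFF_t\le YFF_t+Q_1F_t^2+\frac{(Z-Y)^2}{4Q_1}F^2 .
$$
Integrating the left side by parts and using \eqref{eq:main}, we obtain
\begin{equation}\label{eq:point}
2\pi F(x)^2\le\iint\Big(Z'+2E+\frac{(Z-Y)^2}{2Q_1}\Big)F^2 .
\end{equation}
Since $(yh)'=y'-y^2h^2-y'(1-h)^2$, we have $Z'\le1.052\,y'-0.052\,y^2h^2$. By Lemma \ref{le:coef},
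$$
2E\le0.038\,y^2h^2,\qquad\frac{(Z-Y)^2}{2Q_1}\le\frac{0.104^2}{0.8}\,h^2\le0.014\,(y^2h^2+y').
$$
So the bracket in \eqref{eq:point} is at most $1.066\,y'\le\frac{16}{15}y'$. The proposition now follows from \eqref{eq:RF}. \qed

\section{Isoperimetric inequality and conformal radius}

\subsection{Short curves}

The area bound below is the two dimensional case of Croke's isoperimetric inequality \cite{Cr}. In our situation it has a short proof.

\begin{lemma}\label{le:short}
A smooth simple closed curve $\Gamma\subset X$ of length $\ell<2\,\inj_X$ bounds a closed disc $D$ whose diameter in $X$ is at most $\ell/2$. Every geodesic segment in $D$ has length at most $\ell/2$, and $|D|\le\ell^2/(2\pi)$.
\end{lemma}

\begin{proof}
Fix $\ell/2<r<\inj_X$, and let $P$ be the open set of points $p$ with $\Gamma\subset B(p,r)$. It contains $\Gamma$. For $p\in P$ the ball $B(p,r)$ is an open disc, so $\Gamma$ bounds a unique closed disc $D_p\subset B(p,r)$. This is the side of $\Gamma$ that misses $X\setminus B(p,r)$. A point at distance more than $r$ from $p$ exists, and it also lies outside $B(\tilde p,r)$ for $\tilde p$ near $p$. Hence $D_p$ is locally constant in $p$.

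Let $D$ be the value of $D_p$ on the component $P_0$ of $P$ containing $\Gamma$. It does not depend on $r$. Since $D\subset B(p,r)$ for all $p\in\Gamma$, we have $D\subset P$, and so $D\subset P_0$. Thus $D\subset B(p,r)$ for all $p\in D$. Letting $r\downarrow\ell/2$ gives the diameter bound.

Geodesics minimize up to length $\inj_X$, so the segments in $D$ have length at most $\ell/2$. Santal\'o's formula expresses $2\pi|D|$ as the integral of the chord length against a measure of mass $2\ell$. Hence $2\pi|D|\le\ell^2$.
\end{proof}

\subsection{Domains of arbitrary topology}

Fix real numbers $a>0$ and $N\ge3a^2/2$. Define an increasing homeomorphism $\rho:(0,N)\to(0,\infty)$ by
\begin{equation}\label{eq:rho}
\rho(\lambda)=\frac{24}5\lambda\ \text{ for }\lambda\le\frac{a^2}2,\qquad\frac{d\log\rho}{d\lambda}=\frac2{\nu(\lambda)},\qquad\nu(\lambda):=\min\{2\lambda,\,a^2,\,N-\lambda\}.
\end{equation}
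Since $\nu(\lambda)\le2\lambda$, we have $\rho(\lambda)\ge\frac{24}5\lambda$ on all of $(0,N)$.

\begin{proposition}\label{pr:dom}
Assume that $\inj_X\ge\pi a$ and $|X|\ge2\pi N$. If $0<\lambda<N$, then every domain $\Omega\ni x$ with $|\Omega|\le2\pi\lambda$ satisfies $R(\Omega,x)^2\le\rho(\lambda)$.
\end{proposition}

\begin{proof}
Let $G$ be the Green function of $\Omega$ and put $\Omega_t:=\{G>t\}$. The set $\Omega_t$ is connected by the maximum principle, and $G$ has finitely many critical values. For a regular value $t$ we have $R(\Omega_t,x)=e^{-t}R(\Omega,x)$. Let $2\pi A(t)$ be the area of $\Omega_t$ and $2\pi\eta(t)$ the length of its boundary. The flux $\int_{G=t}|\nabla G|$ equals $2\pi$, so the coarea formula and Cauchy--Schwarz give
$$
-A'\ge\eta^2
$$
at regular values. It suffices to prove that the continuous function
$$
\Phi(t):=e^{-2t}R(\Omega,x)^2/\rho(A(t))
$$
satisfies $\Phi(0)\le1$. As $t\to\infty$ we have $2A(t)\sim e^{-2t}R(\Omega,x)^2$, so $\Phi(t)\to5/12$. If $\Phi(0)>1$, there is therefore a regular value $t>0$ with $\Phi(t)>1$ and $\Phi'(t)<0$. The latter means that $-A'<\nu(A)$, whence
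\begin{equation}\label{eq:eta}
\eta^2<\min\{2A,\ a^2,\ N-A\}.
\end{equation}

Let $\Gamma_j$ be the components of $\partial\Omega_t$ and $2\pi\eta_j$ their lengths. Since $\eta<a$, Lemma \ref{le:short} provides discs $D_j$ with $\partial D_j=\Gamma_j$ and $|D_j|\le2\pi\eta_j^2$. The set $\Omega_t$ lies either inside or outside each $D_j$. If it were outside all of them, then $\Omega_t\cup\bigcup D_j$ would be open and closed, hence equal to $X$. That would give $N\le A+\eta^2$, contrary to \eqref{eq:eta}. So we may assume that $\Omega_t\subset D_0$.

For $j\ne0$, both $D_j$ and $D_0$ lie in a ball of radius less than $\inj_X$ centred on $\Gamma_j$. Thus $D_j$ is the disc bounded by $\Gamma_j$ in the interior of $D_0$. It follows that $D_0$ is the union of $\overline{\Omega_t}$ and the discs $D_j$, $j\neq0$. Consequently
$$
\frac{|D_0|}{2\pi}\le\min\{\eta_0^2,\ A+(\eta-\eta_0)^2\}\le\frac98A .
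$$
For the last step, use the first entry if $\eta_0\le\frac34\sqrt{2A}$. Otherwise $\eta-\eta_0<\frac14\sqrt{2A}$, and we use the second. Proposition \ref{pr:disc} now gives
$$
R(\Omega_t,x)^2\le R(D_0,x)^2\le\frac{64}{15}\cdot\frac98A=\frac{24}5A\le\rho(A).
$$
This contradicts $\Phi(t)>1$.
\end{proof}

\section{An Ohsawa--Takegoshi type theorem}

The next theorem is a one dimensional form of the extension theorems in \cite{HTW}, expressed through conformal radii. We include a proof.

\begin{theorem}\label{th:OT}
Let $\omega$ be a K\"ahler form with $i\partial\dbar\phi\ge\omega$ and $\int_X\omega\ge2\pi N$, where $N>1$. Let $\rho:(0,N)\to(0,\infty)$ be an increasing homeomorphism with $\log\rho$ integrable near $0$. Suppose that the conclusion of Proposition \ref{pr:dom} holds at $x$. Then
$$
\frac{\omega(x)}{{\rm K}_\phi(x)}\le\pi\int_0^Ne^{-\Psi(\lambda)}\,d\rho(\lambda),\qquad\Psi(\lambda):=\lambda\log\rho(\lambda)-\int_0^\lambda\log\rho .
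$$
\end{theorem}

\begin{proof}
For $0<\lambda<N$ consider the Hele-Shaw envelope (see \cite{HS,RW})
$$
\psi_\lambda:=\sup\{\psi\le0:\ \omega+i\partial\dbar\psi\ge2\pi\lambda\,\delta_x\}.
$$
If $i\partial\dbar\gamma=2\pi(\delta_x-\omega/|X|)$, then $\psi_\lambda-\lambda\gamma$ solves an obstacle problem. The upper obstacle $-\lambda\gamma$ is smooth away from $x$ and tends to $+\infty$ at $x$. By the standard regularity theory (see \cite{Ca,RW}), $\psi_\lambda$ is $C^{1,1}$ away from $x$ and
\begin{equation}\label{eq:HS}
\omega+i\partial\dbar\psi_\lambda=2\pi\lambda\,\delta_x+1_{\{\psi_\lambda=0\}}\,\omega .
\end{equation}
Integration shows that $\{\psi_\lambda<0\}$ has area $2\pi\lambda$. Choose a coordinate $z$ centred at $x$ with $\omega(x)=\frac i2dz\wedge d\bar z$. By \eqref{eq:HS}, $\psi_\lambda-\lambda\log|z|^2$ is smooth near $x$. Let $c(\lambda)$ be its value at $x$, and put $\psi_0:=0$, $c(0):=0$.

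We first show that
\begin{equation}\label{eq:c}
c(\lambda)\ge-\int_0^\lambda\log\rho .
\end{equation}
Let $0\le\mu<\lambda$ and $\epsilon>0$. Choose a domain $\Omega$ with $x\in\Omega\Subset\{\psi_\lambda<0\}$ and $\psi_\lambda>-\epsilon$ on $\partial\Omega$, and let $G$ be its Green function. By \eqref{eq:HS}, the function $\psi_\mu-\psi_\lambda-2(\lambda-\mu)G$ is subharmonic on $\Omega$, and it is at most $\epsilon$ on $\partial\Omega$. Evaluating it at $x$ gives
$$
c(\mu)-c(\lambda)\le\epsilon+(\lambda-\mu)\log R(\Omega,x)^2\le\epsilon+(\lambda-\mu)\log\rho(\lambda).
$$
Let $\epsilon\to0$ and sum over finer and finer partitions of $[0,\lambda]$. This proves \eqref{eq:c}.

Next take a finite set $\Lambda\subset[0,N)$ containing $0$ and some $\lambda_1>1$. Put
$$
\phi^t:=\phi+\max_{\lambda\in\Lambda}\{\psi_\lambda-\lambda t\}.
$$
Then $\phi^0=\phi$ and $\phi^t(x)=\phi(x)$. Moreover $\phi^{{\rm Re}\,\tau}$ is a continuous metric with semipositive curvature over $\mathbb C_\tau\times X$. By the plurisubharmonic variation of Bergman kernels \cite{Bern,BP}, the function $t+\log({\rm K}_{\phi^t}/\omega)(x)$ is convex. For $t\ll0$, the difference $\phi^t-\phi$ is uniformly bounded on $\{|z|^2<e^t\}$. The mean value inequality therefore bounds this convex function from above near $-\infty$, so it is non-decreasing.

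Since $\deg L\ge2$, Riemann--Roch gives $u\in H^0(X,K_X+L)$ with $iu\wedge\bar u\,e^{-\phi}=\omega$ at $x$. Substituting $z=e^{t/2}\zeta$, we obtain
$$
\frac{\omega(x)}{{\rm K}_\phi(x)}\le\lim_{t\to-\infty}e^{-t}\int_Xiu\wedge\bar u\,e^{-\phi^t}=\int_{\mathbb C}\exp\Big(-\max_{\lambda\in\Lambda}\{\lambda\log|\zeta|^2+c(\lambda)\}\Big)\,\frac i2d\zeta\wedge d\bar\zeta .
$$
Here the rescaled integrand is dominated by $C\min\{1,|\zeta|^{-2\lambda_1}\}$, and the complement of the chart contributes $O(e^{(\lambda_1-1)t})$. Now insert \eqref{eq:c} and let $\Lambda$ increase to a dense subset of $[0,N)$. On the circle $|\zeta|^2=\rho(\lambda)$ the limit of the maximum is at least $\Psi(\lambda)$. Dominated convergence finishes the proof.
\end{proof}

\begin{corollary}\label{co:J}
Let $\omega\le i\partial\dbar\phi$ be a K\"ahler form with injectivity radius at least $\pi a$ and area at least $2\pi N$, where $N>1$ and $N\ge3a^2/2$. Put $b:=(N-1)/a-a$. Then $\omega/{\rm K}_\phi\le\frac{24\pi}5J(a,N)$, where
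$$
J(a,N):=1-e^{-a^2/2}+a\,e^{\frac1{a^2}-1-\frac{a^2}4}\left(\int_{\frac a2-\frac1a}^{b}e^{-v^2}dv+a\,e^{-b^2}\int_0^1v^{2N-3}e^{2a^2(1-v)}dv\right).
$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{pr:dom} and Theorem \ref{th:OT} with $\rho$ from \eqref{eq:rho}. We have $d\Psi/d\lambda=2\lambda/\nu$. On $(0,a^2/2)$ this gives $\Psi=\lambda$, so this interval contributes $\frac{24}5(1-e^{-a^2/2})$ to $\int e^{-\Psi}d\rho$. On $[a^2/2,N-a^2]$,
$$
\rho e^{-\Psi}=\frac{12}5a^2\exp\Big(\frac1{a^2}-1-\frac{a^2}4-\frac{(\lambda-1)^2}{a^2}\Big).
$$
At $\lambda=N-a^2v$ with $0<v\le1$, the function $\rho e^{-\Psi}$ equals its value at $N-a^2$ times $v^{2N-2}e^{2a^2(1-v)}$. Integrating $\rho e^{-\Psi}$ against $2\,d\lambda/\nu$ over the last two intervals gives the remaining terms.
\end{proof}

\subsection{Proof of Theorems A, B and C}

We use Berger's isoembolic theorem \cite{Be}: a closed surface with injectivity radius at least $\pi$ has area at least $4\pi$, with equality only for the round unit sphere. We also use the values
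$$
\int_0^{1/2}e^{-v^2}dv<0.4613,\qquad\int_0^1e^{-v^2}dv<0.7469 .
$$

\begin{proof}[Proof of Theorem A]
Berger's theorem gives $\deg L\ge2$. If $\deg L=2$, then $X$ is the unit sphere and ${\rm K}_\phi/{\rm MA}_\phi=1/(4\pi)$. Otherwise Corollary \ref{co:J} applies to $\omega={\rm MA}_\phi$ with $a=1$ and $N=3$. We have
$$
J(1,3)=1-e^{-1/2}+e^{-1/4}\left(\int_{-1/2}^1e^{-v^2}dv+\frac{3e^2-19}{8e}\right)<1.45,
$$
and $\frac{24}5\cdot1.45<7$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\omega={\rm MA}_\phi$. Together $\phi$ and $\omega$ induce a metric $\tilde\phi$ on $L-K_X$ with
$$
{\rm K}_{\tilde\phi}={\rm B}_\phi\,\omega,\qquad i\partial\dbar\tilde\phi=\omega+{\rm Ric}\,\omega\ge\omega/2 .
$$
The form $\omega/2$ has injectivity radius at least $\pi$ and area $\pi\deg L$. So $\deg L\ge4$. If $\deg L=4$, then $X$ is a round sphere and ${\rm B}_\phi=5/(8\pi)$. Otherwise Corollary \ref{co:J} applies to $\tilde\phi$ and $\omega/2$ with $a=1$ and $N=5/2$. We have
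$$
J(1,\tfrac52)=1-e^{-1/2}+e^{-1/4}\left(\int_{-1/2}^{1/2}e^{-v^2}dv+e^{-1/4}\,\frac{e^2-5}4\right)<1.48 .
$$
Hence $1/{\rm B}_\phi\le2\cdot\frac{24\pi}5\cdot1.48<15\pi$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem C]
Take $a=r/\pi\le1$ and $N=2$. Since $1-e^{-a^2/2}\le\frac a2e^{1/a^2-1}$ and $\int_0^1ve^{2(1-v)}dv=(e^2-3)/4$, we get
$$
J(a,2)\le a\,e^{1/a^2-1}\Big(\frac12+\sqrt\pi+\frac{e^2-3}4\Big)<\frac54\,a\,e^{1/a^2}.
$$
Corollary \ref{co:J} gives ${\rm MA}_\phi/{\rm K}_\phi\le6\pi a\,e^{1/a^2}=6r\,e^{\pi^2/r^2}$.
\end{proof}

\section{The example in Theorem C}

Let $\omega$ be a rotation invariant metric $ds^2+\eta(s)^2d\theta^2$ on $\mathbb P^1$ of area $2\pi N$, where $N\ge2$ is an integer. Let $x$ be the pole $s=0$, and put $\lambda(s):=\int_0^s\eta$. Choose an invariant metric $\phi$ on $\mathcal O(N)$ with curvature $\omega$. In the standard coordinate $z$ centred at $x$ we have $d\log|z|=ds/\eta$ and $d\phi=2\lambda\,ds/\eta$. The sections $z^kdz$ are orthogonal, and only $dz$ is non-zero at $x$. Its squared pointwise norm is a constant times $|z|^2\eta^{-2}e^{-\phi}$. Hence, with $\dot\eta=d\eta/ds$,
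\begin{equation}\label{eq:rot}
\frac{\omega(x)}{{\rm K}_\phi(x)}=2\pi\int_0^NU\,d\lambda,\qquad U(s):=\exp\int_0^s\frac{2(1-\dot\eta-\lambda)}\eta .
\end{equation}

Put $a=r/\pi\le1$. We first evaluate the right side of \eqref{eq:rot} for a cylinder of radius $a$ closed by two hemispheres, with total area $2\pi N$. On the first hemisphere $\eta=a\sin(s/a)$. At its equator we thus have $\lambda=a^2$ and $U=4^{1-a^2}$. On the cylinder, where $a^2\le\lambda\le N-a^2$,
$$
U=4^{1-a^2}\exp\frac{(1-a^2)^2-(\lambda-1)^2}{a^2}.
$$
As $N\to\infty$, the contribution of $1\le\lambda\le N-a^2$ to \eqref{eq:rot} tends to
$$
\frac{\sqrt\pi}e\Big(\frac4e\Big)^{1-a^2}\pi a\,e^{1/a^2}>\frac r2\,e^{\pi^2/r^2}.
$$
Fix $N$ so large that this contribution exceeds $\frac r2e^{\pi^2/r^2}$.

To get a smooth example, take the outer parallel surface at distance $a$ of a thin prolate spheroid in $\mathbb R^3$. Choose the length of the spheroid so that the parallel surface has area $2\pi N$. Its principal curvatures lie in $(0,1/a)$. By Klingenberg's theorem \cite{Kl}, an orientable closed surface with $0<\kappa\le1/a^2$ has $\inj_X\ge\pi a=r$.

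As the width of the spheroid tends to zero, the profile $\eta$ converges in $C^1$ to that of the capped cylinder. Since $0\le1-\dot\eta\le\lambda/a^2$, the integrand defining $U$ stays uniformly bounded near $s=0$. So $U$ converges pointwise. By Fatou's lemma and \eqref{eq:rot}, a sufficiently thin spheroid gives
$$
{\rm K}_\phi(x)/{\rm MA}_\phi(x)<\frac2r\,e^{-\pi^2/r^2}.
$$
This completes the proof of Theorem C. \qed

\end{document}
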